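\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defn}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pf}{\noindent Proof: }
\newcommand{\bx}{{\hfill $\Box$ \vspace{2mm}}}

\begin{document}

\title{If all magnetic geodesics are closed on a three-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g$ be a Riemannian metric and $\sigma$ a closed 2-form on a closed manifold $M$, and suppose that all magnetic geodesics of unit speed are closed. For $\sigma=0$ their lengths are bounded by Wadsley's theorem. We prove that in general the lengths are bounded iff every magnetic geodesic has conjugate points. In dimension three we find all manifolds on which they can be unbounded: these are the Seifert manifolds with Nil geometry and oriented fibres. Even there $\sigma$ has to be exact and the energy has to be Ma\~n\'e's critical value. Thus the periodic orbit conjecture holds for every magnetic flow over every other closed three-manifold.
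\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The periodic orbit conjecture says that if all orbits of a nonsingular flow on a closed manifold are closed, then their periods are bounded. Epstein proved it in dimension three [E]. It is false in dimension five by Sullivan [S] and in dimension four by Epstein and Vogt [EV]. Wadsley showed in [W] that it holds for geodesible flows, in particular for geodesic flows, and Edwards, Millett and Sullivan gave a homological criterion in [EMS]. For later versions of Wadsley's theorem see [MS] (pseudo-Riemannian geodesics), [C] (Euler flows) and [L] (minimal hypersurfaces).

We consider the conjecture for magnetic flows. Over a surface it follows from Epstein's theorem, and for an exact magnetic field above Ma\~n\'e's critical value it follows from Wadsley's. A general magnetic flow is not geodesible, and we know of no earlier answer for it. The first case is that of a three-manifold, where the flow lives in the dimension of Sullivan's example.

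We settle this case. The conjecture can fail only at Ma\~n\'e's critical value, and only over a Seifert manifold with orientable Euclidean base and nonzero Euler number (theorem 3.12). Over each of these manifolds it does fail for some magnetic flow (theorem 4.1). The first step works in all dimensions: the periods are unbounded exactly near the orbits without conjugate points (theorem 2.1). We do not classify the exceptions in dimension four and higher.

All manifolds, metrics and forms are $C^\infty$, and $M$ is closed, connected and of dimension $n\ge 2$. Magnetic geodesics have unit speed; other speeds are obtained by multiplying $\sigma$ by a constant. We write $\pi:SM\to M$ for the projection of the unit tangent bundle. Background on flows with closed orbits can be found in appendix A of [Bs].

\section{Preliminaries}

A magnetic geodesic of $(M,g,\sigma)$ is a solution of $g(\nabla_t\dot\gamma,\cdot)=\sigma(\dot\gamma,\cdot)$. These curves define a flow $\Phi$ on $SM$ with generator $X$.

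\begin{defn}
$(M,g,\sigma)$ is called a P-system if all magnetic geodesics are closed. Then $P(v)$ denotes the least period of $v\in SM$. The system is called periodic if there is a smooth invariant function $T>0$ on $SM$ with $\Phi_{T(v)}(v)=v$, so that $TX$ generates a circle action. For exact $\sigma$, Ma\~n\'e's (strict) critical value is
$$c_0=\inf\{\tfrac12\max|\theta|^2 \ :\ d\theta=\sigma\}.$$
\end{defn}

The energy of a unit vector is $\frac12$. The function $P$ is lower semicontinuous and has a positive lower bound.

Let $\alpha_v=g(v,d\pi\,\cdot)$. The 2-form $\omega=d\alpha-\pi^*\sigma$ on $SM$ is closed, and its kernel is spanned by $X$. Hence $Q=T(SM)/\R X$ is a symplectic vector bundle on which the flow acts. The tangent spaces of the fibres of $\pi$ form a Lagrangian subbundle $V\subset Q$.

\begin{defn}
A time $t\ne0$ is conjugate for $v$ if $d\Phi_t(V_v)\cap V\neq0$. The dimension of this intersection is its multiplicity. $C\subset SM$ denotes the union of those orbits on which no point has a conjugate time.
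\end{defn}

A vertical vector $w\perp v$ corresponds to a Jacobi field $J(t)=tw+O(t^2)$. Therefore, whenever a Lagrangian subspace carried by the flow meets $V$, the crossing form is $|w|^2$ on the intersection. We refer to this positivity as the twist property. It has the following consequences.

\begin{theo}[Sturm theory]
Count all intersections with multiplicity.
\begin{enumerate}[i)]
\item Conjugate times are isolated. Their number in an interval with non-conjugate endpoints is a Maslov index, and so is unchanged by small perturbations. If $d\Phi_T(V_v)=V_v$ for a period $T$ of $v$, their number in $(0,T]$ is the Maslov index of the loop $d\Phi_{-t}(V_{\Phi_t v})$, $0\le t\le T$.
\item If two Lagrangian subspaces are carried along the same orbit, their numbers of intersections with $V$ during a compact interval differ by at most $n-1$.
\end{enumerate}
\end{theo}
\pf See [A]. \bx

By i) the invariant set $C$ is closed. If $\Phi_av$ has the conjugate time $b-a>0$, then by ii) every Lagrangian subspace carried along this orbit meets $V$ during $[a,b]$. So a periodic point $v\notin C$ has infinitely many positive conjugate times.

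\begin{theo}[Newman]
A homeomorphism of finite order of a connected manifold which is the identity on a nonempty open set is the identity.
\end{theo}
\pf See [N]. \bx

\begin{theo}
Let $K$ be a compact connected metric space.
\begin{enumerate}[i)]
\item (Sierpi\'nski) If $K$ is a countable union of pairwise disjoint closed sets, then only one of them is nonempty.
\item If $E\subset K$ is closed and nonempty, then the closure of each component of $K-E$ meets $E$.
\end{enumerate}
\end{theo}
\pf See chapter V of [Na]. \bx

\begin{lem}
Over $C$ the bundle $Q$ contains an invariant family of Lagrangian subspaces.
\end{lem}
\pf This is Green's construction, compare [CI]. For $v\in C$ the subspaces $\Lambda_t=d\Phi_t(V_{\Phi_{-t}v})$, $t\in\R$, are pairwise transverse. For $t\neq0$ they are thus graphs of symmetric matrices $S_t$ over a Lagrangian complement of $V_v$, and all differences $S_t-S_{t'}$ with $t\ne t'$ are invertible. By the twist property we can choose the sign so that $S_t\to+\infty$ as $t\downarrow0$. Then $S_t>S_{t'}>S_{-1}$ for $0<t<t'$. Hence $\Lambda_t$ converges as $t\to\infty$, and the limits are invariant. \bx

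From now on $(M,g,\sigma)$ is a P-system. Given $v\in SM$, choose a small $(n-1)$-disc $\Delta\subset M$ through $\pi(v)$ which is transverse to $v$. Let $D$ be a small neighbourhood of $v$ in $\pi^{-1}(\Delta)$ and let $f$ be the return map of the orbit of $v$, defined near $v$ in $D$. We call $(D,f)$ a section at $v$. Its tangent spaces are identified with $Q$. A limit of periods is a period, so we have:
\begin{itemize}
\item[$(*)$] for each $k$ there is a $J\ge1$ such that $f^J$ fixes all $u\in D$ sufficiently near $v$ with $P(u)\le k$.
\end{itemize}
Let $G$ be the set of points which have a neighbourhood on which $P$ is bounded. It is open and invariant. It is dense by Baire's theorem, because the sets $\{P\le k\}$ are closed.

\begin{lem}
There is a smooth invariant function $T:G\to(0,\infty)$ with $\Phi_{T(v)}(v)=v$ and $T=P$ on a dense open set. The time $T(v)$ is conjugate for $v$, and the number $m(v)$ of conjugate times in $(0,T(v)]$ is locally constant. If $\omega=d\beta$, then $\int_0^{T(v)}\beta(X)(\Phi_tv)\,dt$ is locally constant as well.
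\end{lem}
\pf Take a section at $v\in G$. By $(*)$ the germ of $f$ has finite order $j$, so it is smoothly linearizable. The return time of $f^j$ is smooth and equals $P$ on a dense open set. Such functions agree where they overlap, and they define $T$. Since $d\Phi_{T(v)}$ is the identity on $Q_v$, the statements on conjugate times follow from theorem 1.3. The last statement follows from Stokes' theorem and $i_X\omega=0$. \bx

\begin{lem}
Let $(D,f)$ be a section at $v\in C$ and let $j\ge1$. Near $v$ the set $\Gamma_j=\{u\in D:\pi(f^ju)=\pi(u)\}$ is a smooth graph over $\Delta$. If $n\ge3$, then $W-C$ is connected for every connected open set $W\subset SM$.
\end{lem}
\pf The time $jP(v)$ is not conjugate, so the derivative of $\pi\circ f^j$ along the fibre of $\pi$ is invertible. The implicit function theorem gives the first claim. Together with $(*)$ it shows that the closed set $C$ is covered by countably many submanifolds of dimension $n$. These have codimension $n-1\ge2$ in $SM$. \bx

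\section{Conjugate points and the period}

Wadsley's proof rests on the fact that the length of a closed geodesic is constant in families. We use the number $m$ in its place. The application of Newman's theorem below goes back to Montgomery [M]; see also appendix A of [Bs].

\begin{theo}
For every P-system we have $G=SM-C$. In particular the following are equivalent:
\begin{enumerate}[i)]
\item the lengths of the magnetic geodesics are bounded,
\item the system is periodic,
\item every magnetic geodesic has conjugate points.
\end{enumerate}
\end{theo}
\pf Put $B=SM-G$. Lemma 1.7 gives $C\subset B$. Suppose that the locally compact set $B-C$ is nonempty. The restriction of $P$ to it is lower semicontinuous and hence has a point of continuity $v$. Take a section at $v$ and a connected open neighbourhood $D'\subset D-C$ of $v$, so small that $f$ fixes every point of $B\cap D'$. We show that $f$ is the identity on $D'$. This contradicts $v\in B$.

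Let $W$ be a component of $D'-B$. It has a boundary point $w\in B\cap D'$, and it lies in a component $U$ of $G$, on which $m$ is constant. Since $w\notin C$, there is a $t$ such that all points near $w$ have more than $m$ conjugate times in $(0,t)$. So $T<t$ at all points of $U$ near $w$. By $(*)$ some power $f^J$ is the identity on $U\cap D$ near $w$.

Define $h=f$ on $U\cap D$ and $h=Id$ elsewhere. The set $U$ is invariant, and its boundary points near $w$ lie in $B$ and are fixed by $f$. Hence $h$ is a homeomorphism of finite order of a connected invariant neighbourhood of $w$ in $D$. The set $U\cap D$ is not dense in any neighbourhood of $w$, for otherwise $f^J=Id$ near $w$ and $w\in G$. So $h$ is the identity on a nonempty open set, and $h=Id$ by theorem 1.4.

Thus the interior of the fixed point set of $f$ meets $W$. This interior is also closed in $W$: at a limit point in $W$ the germ of $f$ has finite order, and theorem 1.4 applies again. Therefore $f=Id$ on every $W$, and so on $D'$.

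This proves $B=C$. Condition i) means $B=\emptyset$, condition iii) means $C=\emptyset$, and i) is equivalent to ii) by lemma 1.7. \bx

For $n\ge3$ it now follows from lemma 1.8 that $G$ is connected. So $m$ and the integral in lemma 1.7 are constants.

\begin{cor}
Let $\sigma$ have no zeros. If $\lambda$ is sufficiently large and $(M,g,\lambda\sigma)$ is a P-system, then it is periodic.
\end{cor}
\pf Otherwise there are $\lambda_i\to\infty$ and orbits without conjugate points. Magnify the metric by $\lambda_i^2$ around a point of the $i$-th orbit. A subsequence of the systems converges smoothly to $\ddot\gamma=Y\dot\gamma$ in $\R^n$ with a constant skew matrix $Y\ne0$. Let $Y$ rotate some plane with frequency $b>0$. Given $v$, choose $w\perp v$ in this plane, $w\ne0$. The Jacobi field $\int_0^te^{sY}w\,ds$ vanishes at $t=2\pi/b$. So all orbits of the limit have conjugate points, which contradicts theorem 1.3. \bx

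\section{P-systems on three-manifolds}

In this section $n=3$ and the P-system is not periodic, that is, $C\ne\emptyset$. We first show that $C$ is the graph of a vector field. Then we determine the Seifert fibration which this vector field defines.

A priori $P$ may be unbounded on $C$ itself. We begin by attaching a better behaved period to most orbits in $C$.

\begin{lem}
Let $(D,f)$ be a section at $v\in C$ and let $R=df(v)$.
\begin{enumerate}[i)]
\item If $R^j$ has the eigenvalue $1$, then $R^{2j}$ is unipotent.
\item If $R^q$ is unipotent, then for each $k$ the map $f^q$ fixes all $u\in D$ sufficiently near $v$ with $P(u)\le k$.
\end{enumerate}
\end{lem}
\pf i) All eigenvalues of the symplectic map $R$ have modulus one. Otherwise the stable manifold theorem would give another orbit converging to that of $v$, and this orbit would not be closed. By lemma 1.6, $R$ preserves a Lagrangian plane. So its eigenvalues are $\lambda_1^{\pm1},\lambda_2^{\pm1}$, where $\lambda_1,\lambda_2$ are the eigenvalues of a real $2\times2$ matrix. These are either complex conjugate or both in $\{1,-1\}$, and the claim follows.

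ii) Let $F=f^q$ and take $J$ from $(*)$. In a chart we have, as $u\to v$,
$$F^J(u)-u=\Big(\sum_{i=0}^{J-1}R^{qi}+o(1)\Big)\big(F(u)-u\big).$$
The sum is invertible, its only eigenvalue being $J$. So $F^J(u)=u$ implies $F(u)=u$. \bx

Let $C^*$ be the set of $v\in C$ which are limits of points $v_i\in C$ that lie on other orbits and have bounded $P(v_i)$. The set $C-C^*$ consists of countably many orbits, because each of them is isolated in $C\cap\{P\le k\}$ for all large $k$. For $v\in C^*$ let $\tau(v)$ be the least period $t$ of $v$ for which $d\Phi_t$ is unipotent on $Q_v$.

\begin{lem}
\begin{enumerate}[i)]
\item $\tau(v)$ exists. If $P(v_i)\le k$ for a sequence as above, then $\tau(v)\le2k$.
\item If $v_i\in C^*$, $v_i\to v$ and $\tau(v_i)$ is bounded, then $v\in C^*$ and $\tau(v_i)\to\tau(v)$.
\end{enumerate}
\end{lem}
\pf In both parts we move the $v_i$ along the flow into a section at $v$.

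i) A subsequence is fixed by some $f^j$ with $jP(v)\le k$. Then $R^j$ has the eigenvalue $1$, and lemma 3.1 i) applies.

ii) We may assume that no $v_i$ lies on the orbit of $v$. Then $v\in C^*$. Write $\tau(v)=qP(v)$. By lemma 3.1 ii), $f^q(v_i)=v_i$ for large $i$, with return times $t_i\to\tau(v)$. The eigenvalues of $d\Phi_{t_i}$ on $Q_{v_i}$ tend to $1$. They are roots of unity of bounded order, because $\tau(v_i)$ is bounded. So they are eventually equal to $1$, and $\tau(v_i)\le t_i$. On the other hand, any limit $t$ of the $\tau(v_i)$ is a period of $v$ with $d\Phi_t$ unipotent, so $t\ge\tau(v)$. \bx

\begin{defn}
A phase for a compact invariant set $K$ is a smooth map $\chi$ from a neighbourhood of $K$ to $\R/\Z$ with $X\chi>0$ on $K$.
\end{defn}

The next lemma is a simple case of the criterion in [EMS].

\begin{lem}
$C$ has no phase.
\end{lem}
\pf Suppose that $X\chi>0$ on a compact neighbourhood $N$ of $C$. On the compact set $SM-\mathrm{int}\,N\subset G$ the period is bounded. Hence the union $E$ of the orbits through this set is compact, and it is disjoint from $C$. Let $W$ be a component of $SM-E$ which meets $C$. It is invariant and contained in $N$. By lemma 1.8 the set $W-C$ is connected. So the degree of $\chi$ along the loop $\Phi_tu$, $0\le t\le T(u)$, is the same for all $u\in W-C$. Thus $T$ is bounded on $W-C$. By lower semicontinuity $P$ is bounded on $W$, which contradicts theorem 2.1. \bx

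\begin{lem}
Let $L\subset C$ be compact, connected, invariant and not a single orbit. If $L$ has a phase $\chi$, then $L\subset C^*$, and the degree of $\chi$ along the loop $\Phi_tu$, $0\le t\le\tau(u)$, is the same for all $u\in L$.
\end{lem}
\pf Let $L_j$ be the set of $u\in L\cap C^*$ for which this degree is $j$. On $L_j$ we have $\tau\le j/\min_LX\chi$, so $L_j$ is closed by lemma 3.2 ii). Now $L$ is the disjoint union of the sets $L_j$ and of countably many orbits. Apply theorem 1.5 i). \bx

If the intersection of a chain of compact invariant sets has a phase, then so has some member of the chain. By lemma 3.4 and Zorn's lemma we can therefore fix a compact invariant set $K\subset C$ which has no phase and is minimal with this property. It is connected and not a single orbit. In particular each point of $K$ is a limit of points on other orbits in $K$.

\begin{prop}
$P$ is bounded on $K$. Consequently $K\subset C^*$ and $\tau$ is continuous on $K$.
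\end{prop}
\pf Let $K'$ be the set of points of $K$ near which $P|_K$ is unbounded, and suppose that $K'\ne\emptyset$. This set is compact and invariant, and $K'\neq K$ by Baire's theorem. So it has a phase $\chi$. Choose a compact neighbourhood $N$ of $K'$ with $X\chi>0$ on $N$ and $K\not\subset N$. Let $E$ be the union of the orbits through $K-\mathrm{int}\,N$. As before, $E$ is compact and disjoint from $K'$. So $P|_K$ is bounded on a neighbourhood of $E$, and $\tau$ is defined and bounded on $E$ by lemma 3.2 i).

Let $L$ be the closure of a component of $K-E$. It is invariant, lies in $N$, and meets $E$ by theorem 1.5 ii). By lemma 3.5 the degree of $\chi$ at any point of $L$ equals the degree at a point of $E\cap L$. It is thus bounded independently of $L$. Hence $P$ is bounded on $K-E$, which is a neighbourhood of $K'$ in $K$. This is a contradiction. The second assertion follows from lemma 3.2. \bx

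We obtain a continuous action of $\R/\Z$ on $K$ by $z\cdot u=\Phi_{z\tau(u)}(u)$. Call a continuous map $\chi:A\to\R/\Z$ on a closed invariant set $A\subset K$ homogeneous of degree $a$ if $\chi(z\cdot u)=\chi(u)+az$. The following averaging argument is standard, compare [Sw].

\begin{lem}
$A$ has a phase iff it carries a homogeneous map of some degree $a\ge1$.
\end{lem}
\pf The degree of a phase $\chi$ along the loops $z\mapsto z\cdot u$ is positive and locally constant on $A$. After multiplying $\chi$ by positive integers on finitely many open and closed parts of $A$, it is a constant $a$. Let $\chi_u$ be a real lift of $z\mapsto\chi(z\cdot u)$. Then $u\mapsto\int_0^1(\chi_u(z)-az)\,dz$ mod $1$ is homogeneous of degree $a$.

Conversely, extend a homogeneous map to a neighbourhood of $A$ and approximate it by a smooth map. Let $\psi_u$ be a real lift of this smooth map along $t\mapsto\Phi_tu$. The map $u\mapsto\frac1t\int_0^t\psi_u(s)\,ds$ mod $1$ is smooth near $A$. Its derivative along $X$ is $(\psi_u(t)-\psi_u(0))/t$, and this is positive on $A$ for large $t$. \bx

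\begin{prop}
$K$ is a smooth three-dimensional submanifold, $\pi:K\to M$ is a finite covering, $\tau$ is smooth on $K$, and $\omega$ vanishes on $TK$.
\end{prop}
\pf Take a section at $v\in K$ and write $\tau(v)=qP(v)$. By lemma 3.1 ii) the map $f^q$ fixes $K\cap D$ near $v$, and by continuity its return time there is $\tau$. So near $v$ the set $K\cap D$ lies in the two-dimensional graph $\Gamma_q$ of lemma 1.8. We claim that it is a neighbourhood of $v$ in $\Gamma_q$. Suppose not. We will construct a phase for $K$.

Let $S$ be a small compact $f$-invariant neighbourhood of $v$ in $K\cap D$. Choose an open round disc $O\subset\Gamma_q$ about $v$ with $K\cap\overline O\subset S$. By assumption $O$ contains a point $y\notin K$. Choose an open neighbourhood $O'$ of $v$ in $K\cap D$ with $f^j(O')\subset O$ for all $j$, and let $A$ be the union of the orbits in $K$ which miss $O'$. Then $S-O\subset A$. By minimality of $K$ and lemma 3.7, $A$ carries a homogeneous map $\chi$ of degree $a\ge1$.

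The restriction of $\chi$ to $K\cap\partial O$ extends continuously over the circle $\partial O$. By radial projection from $y$ it extends over $\overline O-\{y\}$. This gives a continuous map $\chi_1:S\to\R/\Z$ which equals $\chi$ on $S-O$. For each $u$ in the tube $(\R/\Z)\cdot S$ there are exactly $q$ values $z\in\R/\Z$ with $z\cdot u\in S$, and they depend continuously on $u$. Put
$$\chi_2(u)=\sum_{z\cdot u\in S}\big(\chi_1(z\cdot u)-az\big).$$
This map is homogeneous of degree $qa$ on the tube. It equals $q\chi$ on all orbits of the tube which miss $O$. So it extends by $q\chi$ to a homogeneous map on $K$. By lemma 3.7, $K$ has a phase, and this contradiction proves the claim.

The claim gives the first three assertions. For the last one let $E$ be the tangent plane of $K\cap D$ at $v$. It is fixed pointwise by the unipotent map $R^q$. If $E$ were symplectic, then $R^q$ would also fix a nonzero vector in the symplectic complement of $E$. Its fixed space would have dimension at least three and would meet $V_v$. This is impossible for $v\in C$. So $E$ is Lagrangian. \bx

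\begin{prop}
There is a smooth unit vector field $\xi$ on $M$ such that $C$ is the graph of $\xi$ and $\sigma=d\xi^\flat$. The integral curves of $\xi$ are the orbits of a smooth circle action. There is a constant $\mathcal A>0$ such that every magnetic geodesic $\gamma$ with $\dot\gamma(0)=v\in G$ satisfies
\begin{equation}\label{action}
\int_0^{T(v)}\tfrac12|\dot\gamma-\xi|^2\,dt=\mathcal A .
\end{equation}
\end{prop}
\pf Pull the system back to the finite covering $M'=K$. It remains a P-system, and its set $C'$ of orbits without conjugate points is the preimage of $C$. The set $C'$ contains the graph of the tautological unit vector field $\xi$ on $M'$. Since $\omega$ vanishes on this graph, we have $\sigma=d\xi^\flat$ on $M'$. So $\beta=\alpha-\pi^*\xi^\flat$ is a primitive of $\omega$, and
$$\beta(X)(u)=1-g(u,\xi)=\tfrac12|u-\xi|^2 .$$
Lemma 1.7 and the connectedness of $SM'-C'$ give (\ref{action}) on $M'$.

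Let $v\in C'$. By theorem 2.1 there are $v_i\notin C'$ with $v_i\to v$ and $T(v_i)\to\infty$. Hence $\int_0^\infty\frac12|\Phi_tv-\xi|^2\,dt\le\mathcal A$. As $v$ is periodic, it lies on the graph of $\xi$. Thus $C'$, and with it $C$, meets each fibre of $\pi$ exactly once. Therefore $K=C$ and $M'=M$. The circle action is generated by $\tau\xi$. \bx

The circle action has no fixed points, so it defines a Seifert fibration of $M$. Let $Z$ be the base orbifold and $\chi(Z)$ its orbifold Euler characteristic.

\begin{lem}
$Z$ is orientable, the Euler number is nonzero, and $\chi(Z)\ge0$.
\end{lem}
\pf Let $\psi$ be a connection form of the circle action. Then $\psi(\xi)\ge c>0$, and $d\psi$ is the pullback of a 2-form $\Omega$ on $Z$. Suppose that there is a connected covering $\hat M$ of $M$ with the following two properties:
\begin{itemize}
\item the loops $\pi(\Phi_tv)$, $0\le t\le T(v)$, $v\in G$, lift to closed loops;
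\item $\hat M$ carries a bounded closed 1-form $\eta$ with $\eta(\xi)\ge c$.
\end{itemize}
The complement of the graph of $\xi$ in $S\hat M$ is connected, so $\eta$ has the same integral over all lifted loops. For small $\varepsilon>0$ and all unit vectors $u$ we have
$$\tfrac12|u-\xi|^2+\varepsilon\eta(u)\ \ge\ \varepsilon c-\tfrac12\varepsilon^2\sup|\eta|^2\ >\ 0.$$
Together with (\ref{action}) this bounds $T$, which is impossible. So there is no such covering.

If $\Omega=d\nu$ on $Z$, we could take $\hat M=M$ and $\eta=\psi-\nu$. Hence $\Omega$ is not exact. This means that $Z$ is orientable and the Euler number is nonzero. In particular $M$ is orientable.

Suppose that $\chi(Z)<0$. Then $Z$ is the quotient of the hyperbolic plane by a cocompact Fuchsian group $\pi_1^{orb}(Z)$. Let $\hat M$ be the covering which belongs to the kernel of $\pi_1(M)\to\pi_1^{orb}(Z)$. The form $\Omega$ is cohomologous on $Z$ to a multiple of the area form, so its lift has a bounded primitive $\nu$. Put $\eta=\psi-\nu$. It remains to see that the loops lift. Moving $v$ around a loop in $G$ sweeps out a torus. So the class of the loop of $v$ commutes with the image of $\pi_1(G)$ in $\pi_1(M)$. This image is all of $\pi_1(M)$, because $-\xi$ is a section of $G\to M$. The class is therefore central, and it maps to the identity of the Fuchsian group. This is again a contradiction. \bx

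To exclude positive Euler characteristic we show that orbits close to $C$ drift along the geodesics of a metric on $Z$.

\begin{lem}
$\chi(Z)\le0$.
\end{lem}
\pf Take a section at $v\in C$ and let $F=f^q$, where $\tau(v)=qP(v)$. The map
$$u\mapsto(x,p)=\big(\pi(u),(u-\xi)^\flat|_{T\Delta}\big)$$
identifies $D$ with an open subset of $T^*\Delta$. It takes $\beta$ to $p\,dx$ and $C\cap D$ to the zero section. Since $F$ is symplectic and fixes the zero section,
$$F(x,p)=\big(x+A(x)p+O(|p|^2),\ p+O(|p|^2)\big)$$
with $A(x)$ symmetric. Moreover $A(x)$ is positive definite. Indeed, for all $t>0$ the plane $d\Phi_t(V)$ is transverse to $V$ and to the Lagrangian plane $TC/\R X$. So the quadratic form defined by these three planes has constant signature, and for small $t$ it is positive by the twist property.

For $s>0$ let $F_s$ be the map $F$ written in the coordinates $(x,p/s)$. It is symplectic and extends smoothly to $s=0$, with $F_s=Id+sY+O(s^2)$. The vector field $Y$ is symplectic, its $x$-component is $A(x)p$, and its $p$-component is quadratic in $p$. Hence it is the Hamiltonian vector field of $H=\frac12\langle A(x)p,p\rangle$.

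A holonomy map of $\Phi$ between two such sections is symplectic, preserves the zero sections and conjugates the maps $F$. In the rescaled coordinates it converges smoothly, as $s\to0$, to the cotangent lift of the holonomy of $\xi$. Therefore the functions $H$ fit together and define a Riemannian metric on the orbifold $Z$.

Now suppose that $\chi(Z)>0$. E. Hopf proved in [H] that the total curvature of a closed surface without conjugate points is not positive. His proof integrates the Riccati equation over the unit tangent bundle and applies without change to $Z$. By the Gauss--Bonnet theorem, the unit vectors of $Z$ whose geodesics have conjugate points thus form a nonempty open set. By Poincar\'e recurrence and Sturm comparison, almost all of these geodesics have infinitely many conjugate points. Also, almost all geodesics miss the cone points. So there is a geodesic segment $c:[0,\ell]\to Z$ which misses the cone points and has $m+1$ points conjugate to $c(0)$ in its interior. Here $m$ is the constant of lemma 1.7.

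Cover $c$ by finitely many sections, and let $v_s\in G$ be the point of the first section whose rescaled coordinates are the initial covector of $c$. We follow the orbit of $v_s$ by iterating $F_s$ and by passing from one section to the next with a forward holonomy map. This is Euler's method with step size $s$ for the geodesic flow of $Z$, up to errors $O(s^2)$ per step. So it converges to that flow in the $C^1$ sense as $s\to0$. The corresponding orbit segment has duration $t_s=O(1/s)$, and $|\dot\gamma-\xi|=O(s)$ along it. Its contribution to (\ref{action}) is $O(s)$. Hence $t_s<T(v_s)$ for small $s$.

The plane bundle $Q/V$ is oriented because $M$ is. So the determinant of $d\Phi_t:V_{v_s}\to Q/V$ is a continuous function of $t$, and its zeros for $t>0$ are the conjugate times. Whenever the orbit passes through one of our sections, this determinant has the sign of $\det\partial x/\partial p$, where $p$ is the initial momentum and the charts are compatibly oriented. In the limit the latter is the Jacobian of the exponential map of $Z$ along $c$, which changes sign at each of the $m+1$ conjugate points. So for small $s$ the point $v_s$ has more than $m$ conjugate times in $(0,T(v_s))$. This is a contradiction. \bx

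We can now collect the results.

\begin{theo}
Let $(M,g,\sigma)$ be a P-system on a closed connected three-manifold. Then either it is periodic, or all of the following hold:
\begin{enumerate}[i)]
\item The magnetic geodesics without conjugate points are the integral curves of a smooth unit vector field $\xi$, and $\sigma=d\xi^\flat$.
\item These curves are the fibres of a Seifert fibration with orientable Euclidean base orbifold and nonzero Euler number. In particular $M$ has Nil geometry.
\item The energy $\frac12$ is Ma\~n\'e's critical value $c_0$.
\end{enumerate}
\end{theo}
\pf Assume that the system is not periodic. Then i) is proposition 3.9, and ii) follows from lemmas 3.10 and 3.11; for the geometry see [Sc]. The primitive $\xi^\flat$ shows that $c_0\le\frac12$. If $\sigma$ had a primitive $\theta$ with $|\theta|<1$, then $\alpha-\pi^*\theta$ would be a primitive of $\omega$ which is positive on $X$. By lemma 1.7, $T$ would be bounded on the connected set $G$. So $c_0=\frac12$. \bx

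\begin{cor}
The periodic orbit conjecture holds for a magnetic flow over a closed three-manifold $M$ whenever $M$ does not have Nil geometry or $\sigma$ is not exact. For any given $(M,g,\sigma)$ it fails on at most one positive energy level.
\end{cor}
\pf The flow at speed $1/\lambda$ is a reparametrization of the unit speed flow of $\lambda\sigma$, and $c_0(\lambda\sigma)=\lambda^2c_0(\sigma)$. Apply theorem 3.12. \bx

\section{Heisenberg manifolds}

We finally show that the exceptions in theorems 2.1 and 3.12 occur. The computation below is known in other forms. Magnetic geodesics of the Heisenberg group were studied in [CFP] and [EGM]. The cancellation between vertical drift and enclosed area is the mechanism of Thurston's counterexample (see [S] and appendix A of [Bs]). It also lies behind the closed light rays in quotients of the oscillator group [BOV].

Let $N=\mathbb{C}^d\times\R$ with the product $(w,z)(w',z')=(w+w',\,z+z'-\frac12\mathrm{Im}(\bar w\cdot w'))$. We use the left invariant tensors
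$$\theta=dz+\tfrac12\mathrm{Im}(\bar w\cdot dw),\qquad g=|dw|^2+\theta^2,\qquad\sigma=d\theta .$$
In this section $\pi$ denotes the number.

\begin{theo}
Let $\Gamma$ be a discrete group of isometries of $N$ which preserves $\theta$ and acts freely and cocompactly. Assume that $\Gamma$ contains the translation $z\mapsto z+\pi$ and induces a discrete group of isometries of $\mathbb{C}^d$. Then $(\Gamma\backslash N,g,\sigma)$ is a P-system which is not periodic. Such groups exist for all $d\ge1$, and for $d=1$ every Seifert manifold as in theorem 3.12 ii) is obtained in this way.
\end{theo}
\pf The magnetic geodesics are the unit speed extremals of the Lagrangian $\frac12|\dot w|^2+\frac12c^2-c$, where $c=\theta(\dot\gamma)$. The equations say that $c$ is constant and
$$\ddot w=i(1-c)\dot w,\qquad|\dot w|^2=1-c^2 .$$
For $c=\pm1$ we get vertical lines, and these close up in $\Gamma\backslash N$. For $|c|<1$ the curve $w$ is a circle with period $2\pi/(1-c)$ and squared radius $(1+c)/(1-c)$. During one period $z$ changes by
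$$\frac{2\pi c}{1-c}-\pi\,\frac{1+c}{1-c}=-\pi .$$
So all magnetic geodesics are closed in $\Gamma\backslash N$.

Fix $w(0)$ and let $\rho>0$ be its distance from the other points of its $\Gamma$-orbit in $\mathbb{C}^d$. If the curve closes up at a time $t<2\pi/(1-c)$, then $w(t)$ is one of these other points, and so $t\ge\rho/\sqrt{1-c^2}$. Hence the least period tends to infinity as $c\uparrow1$.

For every $d$ one can take $\Gamma=\sqrt{2\pi}\,\Z[i]^d\times\pi\Z$. A Seifert manifold with orientable Euclidean base and nonzero Euler number is a quotient $\Gamma\backslash N$ with $d=1$, where $\Gamma$ is a group of isometries which preserves $\theta$, contains a nontrivial vertical translation and is discrete on $\mathbb{C}$, see [Sc]. After conjugating by a dilation $(w,z)\mapsto(rw,r^2z)$, this translation has length $\pi$. \bx

Thus a closed three-manifold carries a magnetic flow with closed orbits of unbounded length, and no other orbits, iff it admits a Seifert fibration with orientable Euclidean base and nonzero Euler number. Theorem 4.1 gives such flows in every odd dimension $n\ge3$. We do not know whether they exist in any even dimension.

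\end{document}
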